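\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mst}{\mathrm{MST}}

\title{A Short Proof of Near-Optimal Light Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chechik and Wulff-Nilsen [SODA '16] proved that $n$-node graphs have
$(1+\eps)(2k-1)$-spanners of lightness $O_\eps(n^{1/k})$. Le and Solomon
[STOC '23] sharpened the bound to $O(\eps^{-1}n^{1/k})$, and Bodwin
[TheoretiCS '25] reproved it by counting paths in the greedy spanner.
We give a much shorter proof of the sharper bound. It converts the greedy
spanner into one unweighted graph with ordered edges, and then applies a Moore
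bound to that graph. It needs no weight classes, clustering, or randomness.
\end{abstract}

\section{Introduction}

This paper is about \emph{spanners}: subgraphs that are small but keep all
distances approximately correct (see \cite{survey} for a survey). Input graphs
are undirected and connected, with $n\ge 2$ nodes and positive edge weights.

\begin{definition}[Spanners \cite{PU89}]
A spanning subgraph $H$ of $G$ is a \emph{$t$-spanner} if no pair of nodes
$u,v$ has $\dist_H(u,v)>t\cdot\dist_G(u,v)$. The parameter $t$ is the
\emph{stretch}.
\end{definition}

If size means number of edges, the basic result is that stretch $2k-1$ can
always be achieved with $O(n^{1+1/k})$ edges \cite{ADDJS93}. Its proof is very
short: the greedy spanner has girth $>2k$, and the Moore bounds say that such
graphs are sparse. If size means total weight, one compares against a minimum
spanning tree.

\begin{definition}[Lightness]
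For a subgraph $H$ of $G$, put $\ell(H\mid G):=w(H)/w(\mst(G))$ and
$\ell(H):=\ell(H\mid H)$.
\end{definition}

The corresponding theorem for lightness took over twenty years longer
(Table~\ref{tbl:prior}).

\begin{theorem}[\cite{CW18,LS23,Bod25}]\label{thm:light}
Let $k$ be a positive integer and let $\eps>0$. Every $n$-node graph $G$ has a
$(1+\eps)(2k-1)$-spanner $H$ with
\[
\ell(H\mid G)\le 1+O\!\left(\eps^{-1}n^{1/k}\right).
\]
\end{theorem}

The additive $1$ is needed only when $\eps$ is large, and it is usually
omitted.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\textbf{Lightness} & \textbf{Method} & \textbf{Citation}\\ \hline
$O_\eps(k\,n^{1/k})$ & one high-girth graph per factor $2$ in weight & \cite{CDNS95}\\
$O_\eps(\frac{k}{\log k}\,n^{1/k})$ & one high-girth graph per factor $k$ in weight & \cite{ENS15}\\
$O(\eps^{-(3+2/k)}n^{1/k})$ & hierarchical clustering & \cite{CW18}\\
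$O(\eps^{-1}n^{1/k})$ & hierarchical clustering & \cite{LS23}\\
$O(\eps^{-1}n^{1/k})$ & counting bucket-monotone paths & \cite{Bod25}\\
$O(\eps^{-1}n^{1/k})$ & one ordered graph for all weights & this paper
\end{tabular}
\caption{\label{tbl:prior}Lightness bounds at stretch $(1+\eps)(2k-1)$, for
$0<\eps\le1$.}
\end{table}

The simplest earlier proof of Theorem~\ref{thm:light} that we know is
Bodwin's \cite{Bod25}. It modifies the greedy spanner so that it has a
unit-weight spanning cycle, sorts the other edges into buckets, and defines
safe and extra-safe paths for each bucket. A dispersion lemma bounds the number
of bucket-monotone paths from above. The lower bound takes three stages: a
protocol in which hikers exchange routes produces one path, a deletion process
produces many, and random sampling produces the required number.

Our contribution is a proof that does without these steps. We place the nodes
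on a line, replace each non-tree edge $e$ by about $\eps k\,w(e)$ shifted
copies, and order all the copies by their shift. A two-case argument shows that
the resulting graph has no short closed walk that rises and then falls in this
order. A one-paragraph count then shows that it has $O(kn^{1+1/k})$ edges, and
the two factors of $k$ cancel.

The proof owes a great deal to two papers. From Elkin, Neiman, and Solomon
\cite{ENS15} we take weighted girth, the layout on a line, the replacement of
an edge by a matching whose size is proportional to its weight, and the device
of considering a shortest \emph{nearly} closed walk. Their auxiliary graphs
have high girth, but each one accommodates only weights within a factor of $k$.
From Bodwin \cite{Bod25} we take the dispersion/counting plan, the use of
monotone paths, and the insight that a whole weight class can share a budget of
$\eps k$ times its weight in tree edges. His hikers already cross each edge at
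many offsets. What is new here is to give each edge its own window of shifts
and to use the shift as the \emph{only} order. This lets a single static graph
handle all weights at once.

\subsection{Other Related Work}

Our counting lemma (Lemma~\ref{lem:count}) is a version of the
$O(kn^{1+1/k})$ bound for parallel greedy spanners, due independently to
Bodwin, Haeupler, Hershkowitz, and Tan \cite{BHHT} and to Popova and Tzalik
\cite{PT26}. We prove it by repeatedly discarding the lowest edges at every
node, a standard technique for edge-ordered graphs (see e.g.\ \cite{APTX}).

Le and Solomon \cite{LS23} prove more than Theorem~\ref{thm:light}: their
construction is fast, and their bound would improve if the Erd\H{o}s girth
conjecture were false. Like \cite{Bod25}, we do not recover these extensions.
Bodwin and Flics \cite{BF24} show, under the girth conjecture, that some
dependence on $\eps$ is unavoidable.

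\subsection{Organization}

Section~\ref{sec:moore} proves the counting lemma, which concerns unweighted
graphs only. Section~\ref{sec:prior} reproves two standard facts, so that no
outside result is needed. Section~\ref{sec:main} contains the main argument.

\section{The Moore Bounds for Ordered Graphs}\label{sec:moore}

An \emph{ordered graph} is a finite loopless multigraph with a strict total
order $\prec$ on its edges. The usual Moore bounds find a short cycle in any
dense graph. We will pay an extra factor of $k$ in density to find a short
closed walk of a particular shape.

\begin{definition}[Peaked Walks]
A walk with edge sequence $r_1,\dots,r_j$, where $j\ge1$, is \emph{peaked} if
for some $1\le p\le j$ we have
\[
r_1\prec\dots\prec r_p\succ\dots\succ r_j .
\]
We call $r_p$ its \emph{peak}.
\end{definition}

In particular, nonempty decreasing walks are peaked, and so is the reverse of a
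peaked walk.

\begin{lemma}[Counting Lemma]\label{lem:count}
An $N$-node ordered graph with more than $2kN^{1+1/k}$ edges has a closed
peaked walk with at most $2k$ edges.
\end{lemma}

\begin{proof}
Let $D:=\lfloor N^{1/k}\rfloor+1$, so that $D^k>N$ and $D\le 2N^{1/k}$. Let
$E_0$ be the edge set. For $i=1,\dots,k$, let each node mark its $D$ lowest
incident edges in $E_{i-1}$ (all of them, if it has fewer), and let $E_i$ be
the set of unmarked edges of $E_{i-1}$. Each round removes at most $DN$ edges,
so $E_k\ne\emptyset$.

If $r\in E_i$ with $i\ge1$, then each endpoint of $r$ has $D$ incident edges in
$E_{i-1}$ that are lower than $r$, namely the ones it marked. Start at an
endpoint of an edge in $E_k$ and apply this fact $k$ times. We obtain $D^k>N$
distinct decreasing $k$-edge walks from that node, so two of them end at the
same node. After we drop their longest common prefix, these two walks are
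nonempty, have the same start and the same end, and have different first edges.
The reverse of one, followed by the other, is the required walk.
\end{proof}

\section{Lightness Tools from Prior Work}\label{sec:prior}

\subsection{Weighted Girth}

The \emph{greedy algorithm} \cite{ADDJS93} with stretch $t\ge1$ starts from the
edgeless graph $H$ on $V(G)$ and scans the edges of $G$ from lightest to
heaviest. It adds $e=uv$ to $H$ exactly when $\dist_H(u,v)>t\cdot w(e)$ at that
moment.

\begin{definition}[Weighted Girth \cite{ENS15}]
A graph has \emph{weighted girth $>g$} if each of its cycles $C$ satisfies
$w(C)>g\cdot\max_{e\in C}w(e)$.
\end{definition}

\begin{lemma}[\cite{ADDJS93,ENS15}]\label{lem:greedy}
The output $H$ is a $t$-spanner of $G$, it contains a minimum spanning tree of
$G$, and it has weighted girth $>t+1$.
\end{lemma}

\begin{proof}
The endpoints of every edge $e$ of $G$ end up within distance $t\cdot w(e)$ in
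$H$, so $H$ is a $t$-spanner. An edge is always added if its endpoints are not
connected by previously scanned edges, and these edges form Kruskal's minimum
spanning tree. Finally, the last edge $e$ added to a cycle $C$ of $H$ is a
heaviest edge of $C$, and it was added although $C-e$ was present. Hence
$w(C)-w(e)>t\cdot w(e)$.
\end{proof}

\subsection{Laying Out a Tree on a Line}

\begin{lemma}[cf.\ \cite{ENS15}]\label{lem:line}
Let $T$ be an $n$-node tree with $w(T)=n$. Its nodes can be given distinct
positions $x(v)\in\{0,\dots,3n-1\}$ such that $\dist_T(u,v)\le|x(u)-x(v)|$ for
all $u,v$.
\end{lemma}

\begin{proof}
List the nodes as $v_1,\dots,v_n$ in depth-first preorder. Set $x(v_1):=0$ and
$x(v_{i+1}):=x(v_i)+\lceil\dist_T(v_i,v_{i+1})\rceil$. The distance bound
follows from the triangle inequality. Depth-first search crosses each edge
twice, so $x(v_n)\le 2w(T)+(n-1)=3n-1$.
\end{proof}

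\section{Full Proof: Light Spanners via Peaked Walks}\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k$ be a positive integer and let $\eps>0$. Every connected $n$-node graph
$H$ of weighted girth $>(1+\eps)\cdot2k$ satisfies
\[
\ell(H)\le 1+96\,\eps^{-1}n^{1/k}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:light}, let $H$ be the greedy spanner with
$t=(1+\eps)(2k-1)$, and note that $t+1\ge(1+\eps/2)\cdot 2k$. By
Lemma~\ref{lem:greedy} and Theorem~\ref{thm:main},
$\ell(H\mid G)=\ell(H)\le1+192\,\eps^{-1}n^{1/k}$. The main theorem of
\cite{Bod25} is the case of Theorem~\ref{thm:main} in which $H$ has a
unit-weight spanning cycle, so that $w(\mst(H))=n-1$.

\subsection{Shifted Copies and Proof Intuition}

Fix $H$ as in Theorem~\ref{thm:main} and a minimum spanning tree $T$ of $H$.
Rescale the weights so that $w(T)=n$, which changes neither lightness nor
weighted girth. Take positions $x(\cdot)$ from Lemma~\ref{lem:line}, and call
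the edges of $H\setminus T$ \emph{chords}.

\begin{definition}[The Shift Graph]
The ordered graph $K$ has node set $\{0,\dots,4n-1\}$. For each chord $e=uv$,
let $m_e:=\lfloor\eps k\,w(e)/3\rfloor$. For each integer $s$ with
$m_e\le s\le 2m_e$, the graph $K$ has an edge
\[
(e,s)\quad\text{joining}\quad x(u)+s\quad\text{and}\quad x(v)+s .
\]
We call it the \emph{copy} of $e$ with \emph{shift} $s$. The edges of $K$ are
ordered by increasing shift, with ties broken arbitrarily.
\end{definition}

Every copy $(e,s)$ satisfies
\begin{equation}\label{eq:shift}
3s\le 2\eps k\,w(e).
\end{equation}
Weighted girth, applied to the cycle that $e=uv$ closes in $T$, gives
$2\eps k\,w(e)<\dist_T(u,v)\le n$. So $s<n$, and the endpoints of each copy are
indeed nodes of $K$.

Here is the reason for this definition. A walk in $K$ can be imitated in $H$ by
crossing the same chords and moving through $T$ in between, and each move
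through $T$ costs at most the change in shift. Along a peaked walk these costs
telescope, so we pay for the largest shift $O(1)$ times rather than $k$ times.
That is why we can afford shifts as large as $\eps k\,w(e)$.

The danger is that the imitating walk might cross the peak's chord twice, and
so contain no cycle through it. That is why we use no shifts below $m_e$. Two
copies of $e$ then differ in shift by no more than either one's shift, so the
stretch of walk between them is itself nearly closed, and we can pass to that
stretch.

\subsection{Nearly Closed Walks and the Dispersion Lemma}

\begin{lemma}[Dispersion Lemma]\label{lem:disp}
Let $W$ be a peaked walk in $K$ with at most $2k$ edges, and let $s$ be the
shift of its peak. Then the endpoints of $W$ differ, as integers, by more than
$s$. In particular, $W$ is not closed.
\end{lemma}

\begin{proof}
Let $W$ be a counterexample with the fewest edges. Write $z_0,\dots,z_j$ for
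its nodes, $(e_1,s_1),\dots,(e_j,s_j)$ for its edges, and $(e,s)=(e_p,s_p)$ for
its peak. Thus $|z_0-z_j|\le s$. Name the endpoints $u_i,v_i$ of $e_i$ so that
\begin{equation}\label{eq:nodes}
z_{i-1}=x(u_i)+s_i\qquad\text{and}\qquad z_i=x(v_i)+s_i .
\end{equation}

\paragraph{Case 1: $e_q=e$ for some $q\ne p$.}
Reversing $W$ if necessary, assume $q>p$. Since $(e,s_q)\prec(e,s)$, we have
$m_e\le s_q<s\le2m_e$, and therefore
\[
0<s-s_q\le s_q .
\]
As $u_q$ is an endpoint of $e$, the node $x(u_q)+s$ is an endpoint of the peak,
so it is $z_{p-1}$ or $z_p$. Let $W'$ be the part of $W$ from there to
$z_{q-1}=x(u_q)+s_q$. The endpoints of $W'$ differ by $s-s_q>0$, so $W'$ is
nonempty. It is decreasing, and all its edges have shift at least
$s_q\ge s-s_q$. So $W'$ is also a counterexample. It omits the $q$th edge of
$W$, contradicting minimality.

\paragraph{Case 2: $e$ occurs only once among $e_1,\dots,e_j$.}
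Form a closed walk in $H$ by crossing each $e_i$ from $u_i$ to $v_i$ in turn,
following $T$ from $v_i$ to $u_{i+1}$ for $i<j$, and finally following $T$ from
$v_j$ to $u_1$. By \eqref{eq:nodes} and Lemma~\ref{lem:line},
\[
\dist_T(v_i,u_{i+1})\le|s_i-s_{i+1}|
\qquad\text{and}\qquad
\dist_T(v_j,u_1)\le|s_1-s_j|+|z_0-z_j| .
\]
The shifts rise from $s_1$ to $s$ and then fall to $s_j$. So the total weight
that this closed walk spends in $T$ is at most
\[
(s-s_1)+(s-s_j)+|s_1-s_j|+s\;\le\;3s\;\le\;2\eps k\,w(e),
\]
using $s_1,s_j\ge0$ and \eqref{eq:shift}. The closed walk crosses $e$ exactly
once, so its edges include a cycle $C$ through $e$. Let $M\ge w(e)$ be the
largest edge weight on $C$. Since $C$ has at most $2k$ chords,
\[
w(C)\le 2kM+2\eps k\,w(e)\le(1+\eps)\cdot2k\cdot M .
\]
This contradicts the weighted girth of $H$.
\end{proof}

\subsection{Completing the Proof}

Each chord $e$ has $m_e+1\ge\eps k\,w(e)/3$ copies in $K$. By the dispersion
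lemma, $K$ has no closed peaked walk with at most $2k$ edges, so the counting
lemma with $N=4n$ gives
\[
\frac{\eps k}{3}\cdot w(H\setminus T)\;\le\;|E(K)|\;\le\;2k\,(4n)^{1+1/k}
\;\le\;32k\,n^{1+1/k}.
\]
Since $w(T)=n$, we conclude that
$\ell(H)=1+w(H\setminus T)/n\le1+96\,\eps^{-1}n^{1/k}$, which proves
Theorem~\ref{thm:main}. \qed

\end{document}
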